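\documentclass[graybox]{svmult}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb}

\begin{document}

\title*{Dimensions for pure Lovelock gravity: A matter of evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{Bound orbits and linear stability of the static black hole confine
pure Lovelock gravity of order $N$ to dimensions $3N+1\le d<4N+1$. We examine
the nonlinear equations, with no symmetry imposed on the perturbations. For
$N\ge2$ we prove that the initial value problem near the black hole is locally
well posed if and only if $d\ge3N+2$. In $d=3N+1$, where the black hole is mode
stable, there are arbitrarily small perturbations of its initial data which
solve the constraints and have no vacuum development. The allowed range is
therefore $3N+2\le d\le4N$. Among all Lovelock theories, only four dimensional
Einstein gravity is well posed around a black hole with an exact $1/r$
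potential.}

\section{Prologue}

A black hole is usually called stable when none of its linear modes grows. In
Einstein's theory this is the natural first test, because we already know that
disturbed initial data do evolve. Gravitational waves follow the light cone,
and a small disturbance cannot destroy that cone.

In Lovelock gravity the speed of a wave depends on the curvature through which
it moves. If the square of one such speed vanishes on the black hole, the
linear modes may all behave well, and yet the slightest distortion could make
that square negative. Only the nonlinear equations can tell whether this
happens. We shall see that it does, in just those dimensions where pure
Lovelock gravity looks most like general relativity.

\section{Introduction}

Pure Lovelock gravity keeps a single term, of order $N$ in the curvature. In
$d\ge2N+2$ dimensions its static black hole is
\begin{equation}\label{bh}
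ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2\rho_0,\qquad f=1-\frac{\mu}{r^p},\qquad
p=\frac{d-2N-1}{N},
\end{equation}
where $\mu>0$ and $\rho_0$ is the unit metric on $S^n$, $n=d-2$. Dadhich
\cite{dadhich} argues that this is the proper theory in higher dimensions.
Bound orbits exist precisely when $d<4N+1$ \cite{dgj}, and linear stability
needs $d\ge3N+1$ \cite{gd,cd}, so he arrives at the range $3N+1\le d<4N+1$. At
its lower end the potential is $1/r$, as in four dimensions \cite{cd}.
Gannouji, Rodr\'iguez Baez and Dadhich \cite{grd} later showed that this black
hole is stable against linear scalar, vector and tensor modes.

The graviton speeds on static Lovelock black holes are known \cite{ts,rtw}, and
so are the signs of the kinetic terms \cite{penrose}. Chowdhury, Mishra and
Chakraborty \cite{cmc} noted that the angular speed of tensor modes vanishes in
$d=3N+1$. All these results concern the exactly spherical background. For the
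nonlinear equations, harmonic gauge is in general not strongly hyperbolic
\cite{pr}. Kov\'acs and Reall \cite{kr} found a modified harmonic gauge which
is, provided the Lovelock terms are small compared with the Einstein term. That
excludes pure Lovelock gravity, which has no Einstein term. We prove the
following.

\begin{svgraybox}
Let $N\ge2$ and $d\ge2N+2$, and let $o$ be a point outside the horizon of
(\ref{bh}).

(A) If $d\ge3N+2$, the vacuum equations in a modified harmonic gauge are
strongly hyperbolic for all metrics sufficiently $C^2$-close to the black hole.
The initial value problem near the black hole is then locally well posed.

(B) If $d=3N+1$, let $R(\epsilon)$ be a differentiable family of curvature
tensors at $o$ which obey the vacuum equations, with $R(0)$ that of the black
hole. Unless the purely angular part of $\dot R(0)$ is isotropic, the equations
fail to be hyperbolic, with respect to any given timelike covector, for all
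small $\epsilon\ne0$.

(C) If $d\le3N+1$ and $k\ge10$, there are time symmetric, asymptotically flat
$C^k$ solutions of the constraints, arbitrarily $C^k$-close to the black hole
data, which have no $C^k$ vacuum development near $o$. They have none even of
class $C^j$, for any integer $j\ge k/2+5$.
\end{svgraybox}

Our proof of (A) applies to every Lovelock theory, at any coupling, wherever
the three squared graviton speeds are positive. It takes the gauge and the form
of the symmetrizer from \cite{kr}. Statement (B) rests on a sum rule which the
vacuum equations impose on the tensor speeds. For (C) we solve the constraint
by Bartnik's parabolic method \cite{bartnik}. We then adapt to constrained data
a principle due, for unconstrained nonlinear systems, to M\'etivier
\cite{metivier}, building on Bony \cite{bony}: a complex characteristic forces
extra regularity on the data.

\section{Setting the stage}

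We use the commutative algebra of double forms \cite{forms}. Its elements lie
in $\bigoplus_m\Lambda^mV\otimes\Lambda^mV^*$, with $V$ the tangent space, and
are multiplied by wedging each factor. In an orthonormal frame put
$x_a=e_a\otimes e^a$ (no sum), so that $x_a^2=0$ and $g=\sum x_a$. Symmetric
tensors, with one index raised, have degree one, and
$\hat\xi=\xi^\sharp\otimes\xi$ for a covector $\xi$. The \emph{diagonal part}
of a form consists of its monomials in the $x_a$. Taking it commutes with
multiplication by any $x_a$. The curvature $R$ has degree two and diagonal part
$\sum_{a<b}R^{ab}{}_{ab}\,x_ax_b$. We write $\langle\,\cdot\,\rangle$ for the
coefficient of $\prod_ax_a$.

The Lovelock theory with polynomial $W(\psi)=\sum\alpha_m\psi^m$ has vacuum
equation
\begin{equation}\label{eq}
\mathcal E=\sum_m\alpha_m(2R)^mg^{d-1-2m}=0 ,
\end{equation}
or $E^{ab}=0$, where $E^{ab}h_{ab}=\langle\mathcal Eh\rangle$. A change $h$ of
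the metric changes $2R$ by a term with symbol $-\hat\xi h$. The principal
symbol $P(\xi)$ of $E$ is therefore the symmetric form
\begin{equation}\label{symbol}
Q_\xi(h,h')=-\langle\Omega\,\hat\xi\,h\,h'\rangle,\qquad
\Omega=\sum_m m\alpha_m(2R)^{m-1}g^{d-1-2m}.
\end{equation}
It annihilates the gauge modes $\xi\odot X=\xi\otimes X+X\otimes\xi$. A complex
$\xi\ne0$ is \emph{characteristic} if the kernel is larger than this.
Hyperbolicity with respect to a covector $\theta$ requires that
$\xi+\omega\theta$ never be characteristic for real $\xi$ and nonreal $\omega$.
This condition involves no choice of gauge.

Take a metric of the form (\ref{bh}) with $d\ge5$ and general
$f=1-r^2\psi(r)$. Let $i,j,l=1,\dots,n$ be angular indices, and put
$\tau=x_t+x_r$ and $\sigma=\sum x_i$. Then
\begin{equation}\label{trick}
2R=\psi\sigma^2-\frac{f'}{r}\,\tau\sigma-\frac{f''}{2}\,\tau^2
  =g^2\,\psi\big(r(1+z)\big),\qquad z=\tau/\sigma ,
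\end{equation}
where the last expression is expanded using $g=\sigma(1+z)$ and $z^3=0$. Hence
$\mathcal E$ is $(\sigma/r)^{d-1}$ times the function $r^{d-1}W(\psi)$
evaluated at $r(1+z)$. As $\sigma^{d-1}=0$, we recover the known fact
\cite{wheeler} that the metric is vacuum exactly when this function is
constant. In the same way
$\Omega=(\sigma/r)^{n-1}T(r(1+z))$, with $T=r^{d-3}W'(\psi)$.

Define $A_{abc}=\langle\Omega x_ax_bx_c\rangle$. Where $T,T'\ne0$, we normalize
$\Omega$ at the given point so that $A_{tri}=1$. Then $A_{tij}=A_{rij}=c_V$ and
$A_{ijl}=c_Vc_T$, where
\begin{equation}\label{speeds}
c_V=\frac{rT'}{(n-1)T},\qquad c_T=\frac{rT''}{(n-2)T'},\qquad
c_S=\frac{2(n-1)c_V-(n-2)c_T}{n}.
\end{equation}
These are the squared angular speeds of \cite{ts,rtw}. In pure Lovelock gravity
$T\propto r^p$, so that \cite{cmc}
\begin{equation}\label{pure}
c_T=\frac{p-1}{n-2},\qquad c_V=\frac{p}{n-1},\qquad c_S=\frac{p+1}{n}.
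\end{equation}

We need the whole form $Q_\xi$, and not only its cones. Rotate the frame so
that $\xi$ lies in the span $L$ of $e^t,e^r,e^1$, and let $I,J=2,\dots,n$.
Split $h$ into its block $h^L$ along $L$, the covectors $v_I\in L$ formed by
its mixed components, and $h_{IJ}=\phi\,\delta_{IJ}+h^T_{IJ}$ with $h^T$
traceless. By $O(n-1)$ invariance the parts $h^T$, $v_I$ and $(h^L,\phi)$ do
not mix. Put $G_X=\mathrm{diag}(-1,1,c_X)$ on $L$, for $X=T,V,S$.

The diagonal part of $(h^T)^2$ is
$2\sum_{I<J}(h^T_{II}h^T_{JJ}-h^T_{IJ}h^T_{IJ})x_Ix_J$, and its coefficients
add up to $-|h^T|^2$. The vectors contribute to $h^2$ through
$-2\sum\hat v_Ix_I$. For the scalar part, with $D=x_1+c_V\tau$,
\[
\langle\Omega\hat\xi h^2\rangle
=\big\langle\hat\xi\,h^L\big(h^L+2(n-1)\phi D\big)\big\rangle_L
+(n-1)(n-2)\,c_VG_T(\xi,\xi)\,\phi^2 ,
\]
where $\langle\,\cdot\,\rangle_L$ is the coefficient of $x_tx_rx_1$. Complete
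the square by setting $h^*=h^L+(n-1)\phi D$, and use
$\langle\hat\xi D^2\rangle_L=2c_VG_V(\xi,\xi)$. The three parts together give
\begin{align}\label{blocks}
Q_\xi(h,h)={}&c_VG_T(\xi,\xi)\,|h^T|^2
+2\sum_I\big[G_V(\xi,\xi)G_V(v_I,v_I)-G_V(\xi,v_I)^2\big]\nonumber\\
&+n(n-1)\,c_VG_S(\xi,\xi)\,\phi^2-\langle\hat\xi h^*h^*\rangle_L .
\end{align}
The last term is a nonzero multiple of the determinant of $h^*$ on the
two-plane $L/\xi$. It is thus nondegenerate modulo gauge for every $\xi\ne0$.
The characteristics are therefore the three cones $G_X(\xi,\xi)=0$. They carry
$n(n-1)/2-1$, $n-1$ and $1$ polarizations respectively, $d(d-3)/2$ in all.

\section{Above the threshold}

Suppose that $c_T,c_V,c_S>0$. By (\ref{pure}), in pure Lovelock gravity this
means $d\ge3N+2$. Choose constants $0<\hat c<\tilde c<\min(1,c_T,c_V,c_S)$. In
an orthonormal frame adapted to the time slices, put
$\tilde g^{ab}=\mathrm{diag}(-1,\tilde c,\dots,\tilde c)$, and define
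$\hat g^{ab}$ likewise. The equations in modified harmonic gauge are
\begin{equation}\label{mhg}
E^{ab}+\big(\delta_c^{(a}\hat g^{b)e}-\tfrac12\delta^e_c\hat g^{ab}\big)
\nabla_eH^c=0,\qquad H^c=\tilde g^{ab}(\Gamma-\bar\Gamma)^c_{ab},
\end{equation}
with $\bar\Gamma$ the connection of the black hole. Their symbol is
$P+\hat B\tilde B$, where $\tilde B$ is the symbol of $H$ and $\hat B$ that of
the operator acting on it. For any curvature,
\begin{equation}\label{ids}
\xi_a(Ph)^{ab}=0,\qquad \xi_a(\hat BY)^{ab}=\tfrac12\hat g(\xi,\xi)Y^b,\qquad
\tilde B(\xi\odot X)=\tilde g(\xi,\xi)X^\sharp .
\end{equation}
If $(P+\hat B\tilde B)h=0$ and $\hat g(\xi,\xi)\ne0$, the first two identities
give $\tilde Bh=0$ and $Ph=0$. With the third, this shows that the symbol is
invertible at $\xi=e^t$, on the black hole and hence near it.

Now let $\xi=\omega e^t+\xi_\perp$ with $\xi_\perp$ a real unit spatial
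covector. Replace $\omega$ by $D_t=-i\partial_t$ in the symbol. The solutions
of the resulting ordinary differential equation form a space of dimension
$d(d+1)$, on which $D_t$ acts by a matrix $\mathcal M$. Strong hyperbolicity
means that $\mathcal M$ is self-adjoint for a positive Hermitian form depending
smoothly on $\xi_\perp$ and on the fields.

At each of the two roots of $\tilde g(\xi,\xi)$, the gauge modes give $d$
eigenvectors. At each root of $\hat g(\xi,\xi)$, the image of the symbol is
transverse to $\xi$, so there are again at least $d$. Both facts hold for any
curvature. On the black hole, each physical polarization has exactly one
representative with $\tilde Bh=0$. This gives $d(d-3)/2$ further eigenvectors
with $\omega>\sqrt{\tilde c}$, and as many with $\omega<-\sqrt{\tilde c}$. The
total is $d(d+1)$, so the list is complete.

The spectrum thus falls into six separated groups. Since $\xi_\perp$ ranges
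over a compact set, they stay separated for all nearby curvatures, and their
spectral projections are smooth and of constant rank. On each of the four gauge
subspaces $\mathcal M$ remains a real multiple of the identity.

It remains to treat the physical subspaces $V_\pm$, inside which eigenvalues
may cross. For a solution $h(t)$ in $V_\pm$, (\ref{ids}) gives
$\hat g(\xi,\xi)\tilde Bh=0$. The operator $\hat g(\xi,\xi)$ has no root among
the frequencies of $h$, so $\tilde Bh=0$ and $Ph=0$. Write
$P=P_2\omega^2+P_1\omega+P_0$, with real symmetric coefficients, and define at
$t=0$
\[
J(h,h')=(D_th)^\dagger P_2h'+h^\dagger P_2D_th'+h^\dagger P_1h' .
\]
Using $Ph=Ph'=0$ we find
$J(h,D_th')-J(D_th,h')=-h^\dagger P_0h'+(P_0h)^\dagger h'=0$. So $\mathcal M$
is self-adjoint for $J$ on $V_\pm$.

On the black hole, $V_\pm$ is a sum of eigenspaces, which are therefore
$J$-orthogonal. On each of them $J(h,h)=(\partial_\omega Q_\xi)(\bar h,h)$.
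This is unchanged by adding a gauge mode to $h$, as one sees by differentiating
$Q_\xi(\,\cdot\,,\xi\odot X)=0$. We may thus take $h^*=0$, and $v_I=0$ off the
vector cone. On the vector cone $G_V(\xi,v_I)=0$. Then (\ref{blocks}) gives
\[
J(h,h)=-2\omega\Big[c_V|h^T|^2+2\sum_IG_V(\bar v_I,v_I)
+n(n-1)c_V|\phi|^2\Big].
\]
A covector orthogonal to a null covector is either spacelike or parallel to it.
The bracket is therefore positive on every physical polarization. So $\mp J$ is
positive on $V_\pm$ for the black hole, and by continuity for all nearby
curvatures. Take $\mp J$ on $V_\pm$ and the standard Hermitian form on each
gauge subspace, and declare the six subspaces orthogonal. This is a smooth
symmetrizer.

We now use the following standard result, in the form given in
\cite[Appendix A]{kr}. A second order system, linear in its second time
derivatives, whose matrix $\mathcal M$ is invertible and has a smooth
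symmetrizer, is locally well posed in $H^s$ for large $s$. Here linearity holds
because $R^{ta}{}_{tb}$ enters (\ref{eq}) with the factor $x_t$, and $x_t^2=0$.
For data obeying the constraints, $H^c=0$ can be imposed initially and is
propagated by the Bianchi identity \cite[Sect.~2.2]{kr}. This proves (A). In
pure Lovelock gravity $R/\psi$ does not depend on $r$, so a single bound on the
relative change of curvature serves at all radii.

\section{At the threshold}

For later use we allow $W=(\psi-\lambda)^N$, the pure theory being
$\lambda=0$. The vacuum equation is $F^Ng^{Np}=0$ with $F=2R-\lambda g^2$, and
the black hole has $f=1-\lambda r^2-\mu/r^p$. By (\ref{trick}), its $F$ is a
positive multiple of $\sigma^2(1+z)^{-p}$, and (\ref{pure}) still holds.

Let $d=3N+1$ with $N\ge2$, so that $p=1$, $n\ge5$ and $A_{ijl}=0$. Scale $F$ so
that the multiple is one. Dropping a positive constant, we have
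$\Omega=F^{N-1}g^N$. For a family of vacuum curvatures through the black hole,
at $\epsilon=0$,
\begin{equation}\label{first}
\Omega=\sigma^{n-2}g,\qquad \sigma^{n-2}g\,\dot F=0,\qquad
\dot\Omega=(N-1)\,\sigma^{n-5}g^2\dot F .
\end{equation}
Write the diagonal part of $\dot F$ as $Z+x_tY_t+x_rY_r+b\tau^2$, with $Z$,
$Y_t$, $Y_r$ angular and $b$ a number. Put $Y=(Y_t+Y_r)/2$. In the middle
equation of (\ref{first}), the term in $\tau^2$ and the average of the terms
linear in $x_t$ and $x_r$ give
\[
\sigma^{n-2}(Y+b\sigma)=0,\qquad \sigma^{n-2}(Z+\sigma Y)=0 .
\]
The first says that any $n-1$ of the $n$ coefficients of $Y+b\sigma$ add up to
zero, so $Y=-b\sigma$. Write $Z-b\sigma^2=\sum_{i<j}\zeta_{ij}x_ix_j$, with
$\zeta_{ji}=\zeta_{ij}$. The second then says that $\sum_{i<j}\zeta_{ij}=0$.
Thus the $\zeta_{ij}$ are the deviations of the angular sectional curvatures of
$\dot F$ from their mean.

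The coefficient of $\tau^2$ in the diagonal part of $g^2\dot F$ is
$Z+2\sigma Y+b\sigma^2=Z-b\sigma^2$. Therefore
\begin{equation}\label{sumrule}
\dot A_{ijl}=2(N-1)(n-5)!\!\!\sum_{\substack{i'<j'\\ i',j'\notin\{i,j,l\}}}
\!\!\zeta_{i'j'},\qquad\text{and so}\qquad\sum_{i<j<l}\dot A_{ijl}=0 .
\end{equation}
This is the sum rule. To first order, no vacuum deformation can raise the
squared speed of one tensor wave without lowering that of another.

Suppose all the $\dot A_{ijl}$ vanish. With $\zeta_i=\sum_{j\ne i}\zeta_{ij}$,
this means
\[
\zeta_{ij}+\zeta_{il}+\zeta_{jl}=\zeta_i+\zeta_j+\zeta_l .
\]
Summing over $l\ne i,j$ gives $(n-4)(\zeta_{ij}-\zeta_i-\zeta_j)=0$. Summing
again over $j\ne i$ gives $(n-3)\zeta_i=0$, and hence all $\zeta_{ij}$ vanish.
But if the angular part of $\dot F$ is not isotropic, some plane has a
sectional curvature different from the mean. In a frame adapted to that plane,
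the $\dot A_{ijl}$ must then take both signs.

Let $\epsilon>0$, the other case following from $\epsilon\to-\epsilon$. Label
the frame so that $\dot A_{123}<0$. The tensor polarization $h=e^2\odot e^3$
has $h^2=-2x_2x_3$, so $\dot Q_{e^1}(h,h)=2\dot A_{123}<0$. The restriction $S$
of $\dot Q_{e^1}$ to the tensor polarizations is thus a real symmetric matrix
with a negative eigenvalue.

Return to the normalization of (\ref{blocks}). Let $\theta$ be timelike, scaled
so that its $(t,r)$ part has square $-1$, and put
$\xi=e^1+\sqrt\epsilon\,\omega\theta$ with $\omega$ complex and bounded. A
complex rotation, holomorphic in $\omega$ and within $O(\sqrt\epsilon)$ of the
identity, aligns the angular part of $\xi$ with $e^1$. It changes $F(\epsilon)$
only by $o(\epsilon)$, since $F(0)$ is invariant. Fix the gauge by $h_{1a}=0$.

By (\ref{blocks}), the tensor block of $Q_\xi$ is
$\epsilon(S-c_V\omega^2)+o(\epsilon)$. Its coupling to the other components is
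$O(\epsilon)$. The block of those components has an invertible limit, because
$c_V,c_S>0$. Taking the Schur complement, with $m$ the size of $S$,
\[
\epsilon^{-m}\det Q_\xi\ \longrightarrow\ C\det(S-c_V\omega^2),\qquad C\ne0,
\]
locally uniformly in $\omega$. The limit has a nonzero imaginary root. By
Hurwitz's theorem, $\det Q_\xi$ has a nonreal root for all small $\epsilon$.
This proves (B).

\section{Data that do not evolve}

Let $N\ge2$ and $2N+2\le d\le3N+1$. We first construct the data, then exhibit a
complex characteristic, and finally show that no development exists.

\subsection*{The constraint}

Let $o$ lie at radius $r_0$ in a shell $r_1\le r\le r_2$ on which $f>0$. Let
$y^1,\dots,y^n$ be normal coordinates about $o$ on the sphere of radius $r_0$.
Put $h=dy^2\odot dy^3$ and $\nu=k+\frac12$. We take zero extrinsic curvature,
which solves the momentum constraint, and the spatial metric
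\begin{equation}\label{data}
\gamma=u^2dr^2+r^2\rho,\qquad
\rho=\rho_0+\chi(r)\big[\epsilon\,(r-r_0)\,s+\delta\,s'\big].
\end{equation}
Here $\chi\in C_c^\infty(r_1,r_2)$ equals one near $r_0$. The tensor $s$ on
$S^n$ is smooth, and invariant under each of the reflections $y^2\to-y^2$ and
$y^3\to-y^3$. At $o$ it is diagonal and traceless, with eigenvalues obeying
$s_4+\dots+s_n>0$. The tensor $s'$ is of H\"older class $C^\nu$, and near $o$
\begin{equation}\label{rough}
s'=\sum_{m\ge1}2^{-m\nu}\cos(2^my^1)\,h .
\end{equation}

The spheres have shape operator $\Theta/u$, where
$\Theta=\sigma/r+\frac12\rho^{-1}\partial_r\rho$. By the Gauss and Codazzi
equations, the angular curvature of $\gamma$ contains no derivative of $u$, and
$R^{ri}{}_{jl}$ contains only its angular gradient $\nabla u$. The remaining
components are
\[
R^{ri}{}_{rj}=u^{-3}(\partial_ru)\,\Theta^i_j-u^{-1}\nabla^i\nabla_ju
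-u^{-2}\big(\partial_r\Theta^i_j+\Theta^i_l\Theta^l_j\big).
\]
The Hamiltonian constraint is the vanishing of the coefficient of
$x_rx_1\cdots x_n$ in $F^Ng^{Np}$. It is linear in $R^{ri}{}_{rj}$, with a
coefficient built from the angular curvature. On the black hole this
coefficient is a positive multiple of $\delta^j_i$. Near the black hole the
constraint is therefore a parabolic equation
\[
\partial_ru=a^{ij}\nabla_i\nabla_ju+a,\qquad (a^{ij})>0,
\]
whose coefficients are smooth in $r$, $u$, $\nabla u$ and the $2$-jet of
$\rho$.

Prescribe $u=f^{-1/2}$ at $r_1$. By Schauder theory \cite[Ch.~IV]{lsu}, the
linearized problem is uniquely solvable in the parabolic H\"older space of
order $\nu$. The implicit function theorem gives a solution
$u_{\epsilon,\delta}$ on the shell, depending smoothly on small
$(\epsilon,\delta)$. Since $\rho$ is smooth in $r$, differentiating the
equation shows that the $r$-derivatives of $u$ lie in the same space. Hence
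$\gamma$ tends to the black hole metric in $C^k$ as $(\epsilon,\delta)\to0$.
Moreover $u_{\epsilon,0}$ is smooth, and
\begin{equation}\label{U}
U=u_{\epsilon,\delta}^2-u_{\epsilon,0}^2\qquad\text{obeys}\qquad
\sup_r\|U\|_{C^\nu(S^n)}\le C|\delta| .
\end{equation}

For $r\le r_1$ we keep the black hole data. For $r\ge r_2$ and $\lambda=0$, put
$u^{-2}=1-M/r^p$. With derivatives taken on the unit sphere, the constraint
becomes
\[
r\,\partial_rM=\frac{u^2}{n}\Big[\Delta M
+\Big(\frac{3u^2}{2r^p}+\frac{N-1}{M}\Big)|\nabla M|^2\Big].
\]
The maximum principle keeps $M$ within its range at $r_2$, which is close to
$\mu$. The equation is then uniformly parabolic in $\log r$, with quadratic
growth in the gradient. It has a global solution with bounded derivatives
\cite[Ch.~V]{lsu}, and by interpolation these are small along with $M-\mu$. By
the Harnack inequality $M$ tends to a constant. So the data are asymptotically
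flat and everywhere close to those of the black hole.

\subsection*{The complex characteristic}

Such data fix the whole spacetime curvature on the slice. Its spatial part is
that of $\gamma$, and the components with one time index vanish. The spatial
field equations are linear in $R^{ta}{}_{tb}$, with the invertible coefficient
$Q_{e^t}$, and so determine the rest.

Set $\delta=0$ for the moment. By uniqueness the data share the two reflection
symmetries of $s$. At $o$, the multiples of $h$ are the only polarizations odd
under both. For $\xi=e^1+\omega e^t$, time symmetry and (\ref{symbol}) then
give
\begin{equation}\label{mode}
P(\xi)h=(A_{123}-\omega^2A_{t23})\,h,\qquad A_{t23}>0 .
\end{equation}
If $d\le3N$ we take $\epsilon=0$, and $A_{123}<0$ by (\ref{pure}). If $d=3N+1$,
the Gauss equation gives $\zeta_{ij}=-f(r_0)(s_i+s_j)/r_0$. Then
$\dot A_{123}<0$ by (\ref{sumrule}), and we fix any sufficiently small
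$\epsilon>0$. In both cases (\ref{mode}) vanishes at $\omega=\pm i\omega_0$ for
some $\omega_0>0$.

\subsection*{No development}

Now let $\delta>0$ be small. Suppose that a $C^j$ vacuum metric on a one-sided
neighbourhood of $o$ induces these data. In Gaussian coordinates it is
$-dt^2+\gamma(t)$, with $\gamma\in C^{j-2}$ and $\partial_t\gamma(0)=0$. Write
$E[\gamma]=0$ for its spatial field equations, and $y$ for all the spatial
coordinates. Since $j\ge k/2+5$, we can fix $\beta<1$ with $2\beta(j-4)>\nu$.

Let $\kappa=2^m$ be large. Extend $\gamma$ across $t=0$, and smoothly cut off
its frequencies above $\kappa^\beta$ to obtain $\gamma_\kappa$. The remainder
$w=\gamma-\gamma_\kappa$ is $O(\kappa^{-\beta(j-4)})$ in $C^2$. If $\mathcal L$
is the linearization of $E$ at $\gamma_\kappa$, Taylor's theorem gives
\begin{equation}\label{taylor}
E[\gamma_\kappa]+\mathcal Lw=O(\|w\|_{C^2}^2)=o(\kappa^{-\nu})\qquad(t\ge0).
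\end{equation}
Call a function \emph{slow} if its derivatives of each order $q$ are
$O(\kappa^{\beta q})$. The coefficients of $\mathcal L$ are slow, as are
$\gamma_\kappa$ and $E[\gamma_\kappa]$. Integration by parts shows that a
compactly supported slow function, integrated against $e^{i\kappa'y^1}$ with
$|\kappa'|\ge\kappa/2$, gives $O(|\kappa'|^{-q})$ for every $q$. We call such
terms negligible.

We shall test (\ref{taylor}) against an approximate solution of the transposed
equation. With $\vartheta=\kappa t$,
\[
\kappa^{-2}e^{-i\kappa y^1}\mathcal L^{\mathrm t}e^{i\kappa y^1}
=\mathcal P+\kappa^{\beta-1}\mathcal R .
\]
Here $\mathcal P$ is the symbol $P$ of $\gamma_\kappa$ on spatial tensors,
taken at $t=0$ with $\xi=dt\,\partial_\vartheta+i\,dy^1$. For each $y$ it is an
ordinary differential operator in $\vartheta$ with constant coefficients, the
leading one being invertible. As $y\to o$, $\delta\to0$ and $\kappa\to\infty$,
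it tends to an operator which, by (\ref{mode}), annihilates
$e^{-\omega_0\vartheta}h$. Choose $\omega_1\in(0,\omega_0)$ so that no exponent
of this limit has real part $-\omega_1$. The same is then true of $\mathcal P$
near the limit.

Let $\mathcal S$ be the class of amplitudes $\Psi(y,\vartheta)$,
$\vartheta\ge0$, with
\[
|\partial_y^\alpha\partial_\vartheta^q\Psi|\le
C_{\alpha q}\,\kappa^{\beta|\alpha|}(1+\vartheta)^{C_{\alpha q}}
e^{-\omega_1\vartheta}.
\]
Extend the coefficients of $\mathcal L$ as slow functions to all $t\ge0$. Then
$\mathcal R$ preserves $\mathcal S$. By the choice of $\omega_1$, $\mathcal P$
has a Green function bounded by $Ce^{-\omega_1\vartheta-c|\vartheta|}$ with
$c>0$, depending smoothly on its coefficients. Convolution with it is a right
inverse $\mathcal G$ of $\mathcal P$ on $\mathcal S$.

Project the Cauchy data $(h,-\omega_0h)$ spectrally onto the exponents of
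$\mathcal P$ with real part below $-\omega_1$. Let $\Psi_0\in\mathcal S$ be the
corresponding solution, multiplied by a bump function $\varphi(y)\ge0$
supported near $o$. Put
\[
v=e^{i\kappa y^1}\sum_{q=0}^{q_0}
(-\kappa^{\beta-1}\mathcal G\mathcal R)^q\,\Psi_0 .
\]
Then $\mathcal L^{\mathrm t}v=O(\kappa^{2-(q_0+1)(1-\beta)})$, which is
$o(\kappa^{-\nu})$ for large $q_0$. Cutting $v$ off at a fixed small $t$ adds
only an exponentially small error.

Contract (\ref{taylor}) with $v$ and integrate by parts over $t\ge0$. The term
$E[\gamma_\kappa]$ is negligible, so the boundary terms at $t=0$ are
$o(\kappa^{-\nu})$. In them $\gamma_\kappa$ is negligible and
$\partial_t\gamma=0$. After division by $\kappa$ we obtain
\begin{equation}\label{need}
\int e^{i\kappa y^1}\,\Phi_\kappa^{ab}\,\gamma_{ab}(0)\,dy=o(\kappa^{-\nu}),
\end{equation}
where $\Phi_\kappa$ is slow and supported in $\mathrm{supp}\,\varphi$. The
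mixed time--space part of the symbol vanishes on time symmetric data. Hence
$\Phi_\kappa$ has the same uniform limit as
$P_2\,\partial_\vartheta\Psi_0|_{\vartheta=0}$. This limit is $\varphi\Phi$,
where $\Phi$ is continuous in $(y,\delta)$ and, by (\ref{mode}), is a nonzero
multiple of $h$ at $(o,0)$.

We can also compute the integral from the data. Near $o$, $\gamma(0)$ is the sum
of a smooth tensor, $\delta r^2s'$ and $U\,dr^2$. The smooth tensor is
negligible, and so are all the exponentials in (\ref{rough}) except
$e^{-i\kappa y^1}$. That one contributes
\begin{equation}\label{main}
\tfrac12\,\delta\,\kappa^{-\nu}
\Big(\int\varphi\,r^2\,\Phi^{ab}h_{ab}\,dy+o(1)\Big).
\end{equation}
Split $U$ by a smooth frequency cutoff in $y^1$, supported below $\kappa/2$.
The low frequency part is negligible. By (\ref{U}) the rest is bounded by
$C'\delta\kappa^{-\nu}$, with $C'$ independent of $\varphi$ and $\delta$. So
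$U$ contributes at most
\begin{equation}\label{minor}
C'\delta\,\kappa^{-\nu}\Big(\int\varphi\,|\Phi^{rr}|\,dy+o(1)\Big).
\end{equation}
At $(o,0)$ we have $\Phi^{rr}=0$ and $\Phi^{ab}h_{ab}\ne0$. If $\delta$ and the
support of $\varphi$ are small enough, the modulus of (\ref{main}) therefore
exceeds (\ref{minor}) by a fixed positive multiple of $\kappa^{-\nu}$. This
contradicts (\ref{need}) and proves (C).

\section{Outlook and perspective}

For $N\ge2$, statements (A) and (C) decide the question of local evolution in
every dimension $d\ge2N+2$. The static black hole has both bound orbits and a
well posed initial value problem around it exactly when
\begin{equation}
3N+2\le d\le4N .
\end{equation}
There are $N-1$ such dimensions. Pure Gauss--Bonnet gravity is left with $d=8$
alone, and the cubic theory with $d=11$ and $12$.

The dimension that drops out is the one with the $1/r$ potential, and no other
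choice of couplings can restore it. Suppose that $f=1-\lambda r^2-\mu/r$, with
$\mu>0$ and a region where $f>0$, solves a nontrivial Lovelock theory. Then
$W(\lambda+\mu r^{-3})\propto r^{1-d}$. As $W$ is a polynomial, this forces
$d=3N+1$ and $W\propto(\psi-\lambda)^N$. The proof of (B), and that of (C) on a
shell, were given for all $\lambda$, so the theory is ill posed around this
solution whenever $N\ge2$. \emph{Four dimensional Einstein gravity is therefore
the only Lovelock theory that is well posed around a black hole with
$f=1-\lambda r^2-\mu/r$.} It escapes because a two-sphere supports no tensor
polarization.

The mode stability found in \cite{grd} remains correct. The obstruction appears
when one perturbation propagates on another, which a linear analysis does not
see. Our results also have limits. The data in (C) have arbitrarily high but
finite differentiability, and for the smooth data with $\delta=0$ we have shown
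only the loss of hyperbolicity. Statement (A) is local in time, and we leave
open whether a disturbed black hole in $3N+2\le d\le4N$ settles down.

\begin{thebibliography}{99}

\bibitem{dadhich} N. Dadhich, ``Understanding General Relativity after 100
years: A matter of perspective'', arXiv preprint, September 2016.

\bibitem{dgj} N. Dadhich, S. G. Ghosh, S. Jhingan, Phys. Rev. {\bf D88}, 124040
(2013); arXiv:1308.4770.

\bibitem{gd} R. Gannouji, N. Dadhich, Class. Quant. Grav. {\bf 31}, 165016
(2014); arXiv:1311.4543.

\bibitem{cd} S. Chakraborty, N. Dadhich, Eur. Phys. J. {\bf C78}, 81 (2018);
arXiv:1605.01961.

\bibitem{grd} R. Gannouji, Y. Rodr\'iguez Baez, N. Dadhich, ``Pure Lovelock
black hole in the dimension, $d=3N+1$, is stable'', arXiv:1907.09503.

\bibitem{ts} T. Takahashi, J. Soda, Prog. Theor. Phys. {\bf 124}, 711 and 911
(2010); arXiv:1008.1618, arXiv:1008.1385.

\bibitem{rtw} H. S. Reall, N. Tanahashi, B. Way, Class. Quant. Grav. {\bf 31},
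205005 (2014); arXiv:1406.3379.

\bibitem{penrose} R. Gannouji, J. Riffo Vald\'es, M. Rozas-Rojas, L. Tapia
P\'erez, ``Penrose limit and the stability of Lovelock black holes'',
arXiv:2612.00277.

\bibitem{cmc} A. Chowdhury, A. K. Mishra, S. Chakraborty, ``Connecting
quasi-normal modes with causality in Lovelock theories of gravity'',
arXiv:2410.08883.

\bibitem{pr} G. Papallo, H. S. Reall, ``On the local well-posedness of Lovelock
and Horndeski theories'', arXiv:1705.04370.

\bibitem{kr} \'A. D. Kov\'acs, H. S. Reall, ``Well-posed formulation of
Lovelock and Horndeski theories'', arXiv:2003.08398.

\bibitem{bartnik} R. Bartnik, J. Diff. Geom. {\bf 37}, 31 (1993).

\bibitem{metivier} G. M\'etivier, ``Remarks on the well-posedness of the
nonlinear Cauchy problem'', arXiv:math/0611441.

\bibitem{bony} J.-M. Bony, Ann. Sci. \'Ec. Norm. Sup. {\bf 14}, 209 (1981).

\bibitem{forms} R. S. Kulkarni, Math. Ann. {\bf 199}, 175 (1972); M.-L. Labbi,
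Trans. Amer. Math. Soc. {\bf 357}, 3971 (2005).

\bibitem{wheeler} J. T. Wheeler, Nucl. Phys. {\bf B273}, 732 (1986).

\bibitem{lsu} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva,
\emph{Linear and Quasilinear Equations of Parabolic Type} (AMS, 1968).

\end{thebibliography}
\end{document}
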